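# The fourth moment of Dirichlet $L$-functions along cosets of size $q^{2/3}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d$ be any divisor of $q$ with $d\ge q^{2/3}$. We show that on each coset of the characters modulo $d$, the fourth moment of the Dirichlet $L$-functions modulo $q$ satisfies the bound predicted by the Lindelöf hypothesis. Petrow and Young proved this when $q^2\mid d^3$. For $d\ge q^{2/3+\varepsilon}$ we obtain an asymptotic formula with a power saving, with a Gaussian average in $t$ of any length $T\ge1$.

## 1. Introduction

### 1.1. The upper bound

Let $q^*$ be the least positive integer whose cube is divisible by $q^2$. For $\chi$ primitive modulo $q$, $d\mid q$ and $T\ge 1$, Petrow and Young [PY, Thm. 1.4] proved
$$\int_{-T}^T\sum_{\psi\bmod d}|L(\tfrac12+it,\chi\psi)|^4\,dt\ll (qT)^\varepsilon\, T\operatorname{lcm}(d,q^*),\tag{1.1}$$
and with it completed the proof of the Weyl bound for Dirichlet $L$-functions. The estimate has Lindelöf strength only if $d\ge q^{2/3}$ holds essentially prime by prime. For cube-free $q$ one has $q^*=q$, and (1.1) is no better than the bound for the whole family. Our first theorem shows that only the size of $d$ matters.

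**Theorem 1.1.** *Let $\chi$ be any character modulo $q$, let $d\mid q$, $T_0\in\mathbb R$ and $H\ge1$, and put $C=q(|T_0|+H)$. Then*
$$\int_{T_0-H}^{T_0+H}\sum_{\psi\bmod d}|L(\tfrac12+it,\chi\psi)|^4\,dt\ll_\varepsilon C^\varepsilon\Big(dH+\frac{C}{\sqrt{dH}}\Big).$$

This has Lindelöf strength when $dH\ge C^{2/3}$. It contains (1.1), since $d$ may be enlarged to $\operatorname{lcm}(d,q^*)$ by positivity.

**Corollary 1.2.** *If $d\mid q$ and $d\ge q^{2/3}$, then $\sum_{\psi\bmod d}|L(\frac12,\chi\psi)|^4\ll_\varepsilon dq^\varepsilon$.*

The case $q=1$ of Theorem 1.1 is due to Iwaniec [I1]. Kaneko [K, Cor. 1.3] treated $d=1$ for prime $q$ and $T_0^{1/2}\le H\le T_0/\log T_0$. These works and [PY] rely on the Kuznetsov formula. Our proof of Theorem 1.1 uses neither automorphic forms nor the bounds of Weil and Deligne.

### 1.2. The asymptotic formula

Let $\mathcal F$ be the set of primitive characters among the $\chi\psi$ with $\psi$ modulo $d$. Let $\varphi^*(q)$ be the number of primitive characters modulo $q$.

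**Theorem 1.3.** *There is an absolute $\delta>0$ with the following property. Let $\chi$ be primitive modulo $q$, let $d\mid q$ and $T\ge1$, and suppose that $\Omega=d^3T/q^2\ge1$. With $w(t)=e^{-t^2/T^2}$,*
$$\frac1{|\mathcal F|}\sum_{\chi'\in\mathcal F}\int w(t)|L(\tfrac12+it,\chi')|^4dt=\frac1{\varphi^*(q)}\sum_{\chi'\bmod q}^{*}\int w(t)|L(\tfrac12+it,\chi')|^4dt+O_\varepsilon\big(T(qT)^\varepsilon\Omega^{-\delta}\big).$$
*The same holds for $w=\mathbf 1_{[0,T]}$, with $\min(\Omega,T)$ in place of $\Omega$.*

The average on the right is known. Wu [W, Thm. 1.1] proved that, for some absolute $\delta'>0$ and all $T>0$,
$$\frac1{\varphi^*(q)}\sum_{\chi'\bmod q}^{*}\int_0^T|L(\tfrac12+it,\chi')|^4dt=\int_0^T\mathcal P_q(t)\,dt+O\big((1+T)^{1-\delta'}q^{-\delta'}\big),$$
where $\mathcal P_q$ is the density conjectured by Conrey, Farmer, Keating, Rubinstein and Snaith. Partial summation gives the following.

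**Corollary 1.4.** *Fix $\varepsilon>0$. If $d\mid q$, $d\ge q^{2/3+\varepsilon}$ and $T\ge1$, then for some $\delta(\varepsilon)>0$,*
$$\frac1{|\mathcal F|}\sum_{\chi'\in\mathcal F}\int e^{-t^2/T^2}|L(\tfrac12+it,\chi')|^4dt=\int e^{-t^2/T^2}\mathcal P_q(t)\,dt+O\big(T(qT)^{-\delta(\varepsilon)}\big).$$

For $d=1$, Topacogullari [T] obtained an asymptotic formula when $q\le T^{25/107-\varepsilon}$. For the second moment along cosets, see [GY] and [Y].

We do not go below the exponent $2/3$, and we do not improve the Weyl exponent. A Lindelöf-strength bound for $d=q^{2/3-\delta}$ would give a sub-Weyl bound for every member of the coset. We also do not remove the $t$-integral from Theorem 1.3.

### 1.3. A sketch

Take $T_0=0$, $H=1$, and put $k=q/d$. By orthogonality the moment is about $k^{-1}\sum_{r\bmod d}|\Theta_r|^2$, where $\Theta_r$ is the sum of $\chi(m)\overline\chi(n)$ over $m,n\asymp\sqrt q$ in the lattice $m\equiv rn \pmod d$. This sum has about $k$ terms.

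If $g$ is a reduced basis of the lattice, then $|\Theta_r|$ depends essentially on a single bilinear form $Q_g$ modulo $k$, and there are about $k^2$ such forms. We prove square-root cancellation in the fourth moment over all of them. We also show that $Q_g\equiv Q_{g'}$ for about $d+d^2/k^2$ pairs at most. Cauchy's inequality then bounds the moment by $k\sqrt d+d$. For Theorem 1.3 we need the forms $Q_g$ to be equidistributed, and this requires spectral theory.

Several of the ideas are borrowed.

- The plan of the upper bound is modelled on Jutila's proof [J] of Iwaniec's theorem.
- Lemma 3.1 is a form of the second spacing problem of Bombieri and Iwaniec [BI], and is related to Linnik's basic lemma.
- Section 2 adapts the $L^4$ arguments of Carleson–Sjölin, Fefferman and Zygmund [CS, F, Z]. For restriction theory modulo $N$, see [HW].
- Viewing the moment as a period of a product of Eisenstein series goes back to Michel and Venkatesh [MV]. Grimmelt and Merikoski [GM] treat determinant equations by a related use of Cauchy's inequality.
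- Section 5 avoids the Ramanujan conjecture by the device of Blomer and Milićević [BM], and counts twists as in [PY, Thm. 7.6].

### 1.4. Organization and notation

Sections 2–4 prove Theorem 1.1, and Sections 5–6 prove Theorem 1.3.

For $\mathbf v=(m,n)^t$ put $\chi[\mathbf v]=\chi(m)\overline\chi(n)$. We write $\wedge$ for the determinant of two vectors, and set $\mathrm n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $\mathrm a(y)=\operatorname{diag}(y^{1/2},y^{-1/2})$. If $g$ has rows $\mathbf r_1,\mathbf r_2$, then $Q_g$ is the $2\times2$ matrix $\mathbf r_1^t\mathbf r_2$.

We often use the following fact. A symmetric convex set of area $A$ that contains two independent vectors of a lattice of covolume $V$ contains $O(A/V)$ lattice points. Hence it always contains $O(1+A/V)$ primitive ones.

## 2. Character sums on the projective line

### 2.1. Prime powers

Let $a\ge0$ and $b\ge1$, and let $\chi$ be primitive modulo $p^{a+b}$. If $a+b\ge2$, then $\chi(1+p^{a+b-1}x)=e_p(\ell_\chi x)$ with $p\nmid\ell_\chi$.

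Let $\mathcal G_p$ consist of the $g\in M_2(\mathbb Z_p)$ with primitive rows and $v_p(\det g)=a$. With rows taken up to units, $\mathrm{GL}_2(\mathbb Z_p)$ acts transitively on $\mathcal G_p$ from the right. Let $\mathbb E$ denote the invariant average. We have
$$\chi[gz]\,\overline{\chi[gz']}=\chi\Big(1+\frac{\det g\,(z\wedge z')}{z'^{\,t}Q_gz}\Big),\tag{2.1}$$
where the right side is $0$ if the denominator is not a unit. Thus $\chi[gz]$ depends only on the image of $z$ in $\mathbb P^1(\mathbb Z/p^b)$. Put $Ef(g)=\sum_z f(z)\chi[gz]$.

**Lemma 2.1.** *Let $R\ge1$, and let $f$ be supported on $\mathcal Z\subseteq\mathbb P^1(\mathbb Z/p^b)$. Suppose that for all $z\in\mathcal Z$ and $0\le j\le b$, at most $Rp^{-j}$ other points of $\mathcal Z$ are congruent to $z$ modulo $p^j$. Then*
$$\mathbb E|Ef|^4\ll b\min(R,p^b)\|f\|_4^4,$$
*with an absolute implied constant.*

*Proof.* We may assume that $p^b>100$ and $R\le2p^b$. Note that $\|f\|_2^4\le2R\|f\|_4^4$.

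*Step 1: the case $b=1$.* We show that $\mathbb E|Ef|^4\ll\|f\|_2^4$. The matrices with rows $(1,-u),(1,-v)$ have measure at least $1/2$. On averaging over translates of $f$, it suffices to integrate over these. There
$$(Ef)^2=\sum_AF(A)\chi(A(u))\overline\chi(A(v)),\qquad \|F\|_2^2\le2\|f\|_2^4,$$
where $A$ runs over the nonzero polynomials of degree at most $2$ over $\mathbb F_p$, up to scalars. It is enough to show that the Gram matrix
$$G=\sum_A\chi\big(A(u)A(v')\big)\,\overline\chi\big(A(v)A(u')\big)$$
has norm $O(p^2)$.

Suppose that $a=0$. The values of $A$ at four distinct points $x_i$ satisfy the single relation $\sum_iA(x_i)/\prod_{j\ne i}(x_i-x_j)=0$. Detecting it with additive characters produces four Gauss sums, and gives
$$G=pJ,\qquad J=\chi^2(u-v')\,\overline\chi^2(v-u').$$
If exactly three of the points are distinct, then $G=0$. If two are, then $G\ll p^2$. So $G-pJ$ has absolute row sums $O(p^2)$. If $\chi^2\neq1$, then $J$ is a submatrix of the tensor product of two circulants of norm $\sqrt p$, and we are done.

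If $\chi^2=1$, we may take $J=1$ identically, and the argument bounds the variance of $(Ef)^2$. Its mean is at most the mean of $|Ef|^2$. This is $O(\|f\|_2^2)$, because $|\sum_u\chi(z-u)\overline\chi(z'-u)|\le1$ for $z\ne z'$.

Suppose that $a\ge1$, and write $u=v+p^as$. The kernel is now $e_p(\ell_\chi sA'(v)/A(v))$. If $v=v'$, then $G=p^2\mathbf 1_{s=s'}$. Otherwise normalize $A(v)=1$, use
$$A'(v)+A'(v')=2\,\frac{A(v')-1}{v'-v},$$
and sum over $A'(v)$. This gives $G=p\,e_p\big(2\ell_\chi(s+s')/(v-v')\big)$. Plancherel's formula in $s$ and $s'$ shows that $\|G\|\le2p^2$.

*Step 2: a vanishing criterion.* From now on $b\ge2$. Put $\varpi=p$ for odd $p$, and $\varpi=4$ for $p=2$. Let $\Phi(x,s)$ be a rational function over $\mathbb Z_p$ whose denominator is a unit on a given class modulo $\varpi$, and let $a+m\ge1$. If $\nabla\Phi\not\equiv0\pmod\varpi$ on this class and $\varpi^2\mid p^{b-m}$, then $\chi(1+p^{a+m}\Phi)$ has integral zero over the class. To see this, shift a suitable variable by multiples of $p^{b-m}/\varpi$.

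*Step 3: one residue class.* Write $f=\sum_wf_w$ according to $w\in\mathbb P^1(\mathbb Z/\varpi)$. We claim that
$$\mathbb E|Ef_w|^4\ll bR\|f_w\|_4^4.\tag{2.2}$$
We may take $w=\{(1,z)^t:\varpi\mid z\}$. Only matrices with rows $(1,y),(1,x)$ contribute. Here $y=x+p^as$, and $(x,s)$ is uniformly distributed in $\mathbb Z_p\times\mathbb Z_p^\times$.

Open the fourth power, and put $\delta_1=z_1+z_3-z_2-z_4$ and $\delta_2=z_1z_3-z_2z_4$. We obtain the averages $I(\mathbf z)$ of $\chi(\mathcal R)$, where
$$\mathcal R=1+(y-x)\frac{\delta_1(1-z_2z_4xy)+\delta_2\big(x+y+(z_2+z_4)xy\big)}{(1+xz_1)(1+xz_3)(1+yz_2)(1+yz_4)}.\tag{2.3}$$
Let $p^m=(\delta_1,\delta_2,p^b)$ and $\delta_i=p^m\delta_i'$. Then $\mathcal R=1+p^{a+m}\Phi$ with
$$\Phi\equiv s\big(\delta_1'+\delta_2'(x+y)\big),\qquad\nabla\Phi\equiv(2s\delta_2',\ \delta_1'+2\delta_2'y)\pmod\varpi.$$
By Step 2, $I=0$ if $\varpi^2\mid p^{b-m}$. If $p$ is odd and $m=b-1$, then $I=0$ unless $p\mid\delta_2'$, in which case $I=-1/(p-1)$. Hence $\sum_{z_3}|I|\ll1$ for any $z_1,z_2,z_4$. Moreover,
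$$(z_1-z_2)(z_1-z_4)=z_1\delta_1-\delta_2,\tag{2.4}$$
so $I\ne0$ implies $p^b\mid8(z_1-z_2)(z_1-z_4)$. Given $z_1\in\mathcal Z$, this leaves $O(R+bR^2p^{-b})=O(bR)$ pairs $z_2,z_4\in\mathcal Z$. Now (2.2) follows from $\prod|f(z_i)|\le\sum|f(z_i)|^4$ and symmetry. This proves the lemma for $p=2$, so let $p$ be odd.

*Step 4: a square function.* Replace $g$ by $g(1+p^{b-1}X)$, and average over $X\in M_2(\mathbb Z_p)$. By (2.1), $Ef_w(g)$ is multiplied by $e_p(B(w)/w^tQ_gw)$, where $B$ is uniformly distributed over the binary quadratic forms modulo $p$.

If $a\ge1$, the quotient is a general quadratic polynomial in an affine coordinate $\lambda$ of $w$. If $a=0$, it is a general combination of $\lambda,1,\lambda^{-1}$, where $\lambda=\mathbf r_1w/\mathbf r_2w$. In the second case call $w,w'$ *opposite* if $\lambda+\lambda'=0$.

A quadruple survives the averaging only if $\{w_1,w_3\}=\{w_2,w_4\}$ or both pairs are opposite. Each $w$ has at most one opposite. Hence
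$$\mathbb E|Ef|^4\ll\sum_w\mathbb E|Ef_w|^4+\sum_{w\ne w'}\mathbb E\big(\mathbf 1_{w,w'\text{ not opposite}}\,|Ef_wEf_{w'}|^2\big).\tag{2.5}$$

*Step 5: two residue classes.* We may take $w=\{(1,z)^t\}$ and $w'=\{(z,1)^t\}$ with $p\mid z$. In the coordinates of Step 3, we integrate over the set where $x$, $y$ and $x+y$ are units. On opening the squares we meet $\chi$ evaluated at
$$\Big(1+\frac{p^as(z_1-z_2)}{(1+xz_1)(1+yz_2)}\Big)\Big(1-\frac{p^as(z_3-z_4)}{(z_3+x)(z_4+y)}\Big)=1+p^{a+m}\Phi,$$
where $p^m=(z_1-z_2,z_3-z_4,p^b)$. If $m<b$, then $\Phi\equiv\delta's-\delta''s/(xy)\pmod p$ with $(\delta',\delta'')\not\equiv(0,0)$. Its gradient is nonzero because $x+y$ is a unit. So only terms with $m\ge b-1$ survive.

These terms sum to $\mathcal A_w(s)\mathcal A_{w'}(-s/xy)$, where
$$\mathcal A_w(\zeta)=\sum_{z\bmod p^{b-1}}\Big|\sum_{j\bmod p}f_w(z+p^{b-1}j)e_p(\ell_\chi j\zeta)\Big|^2$$
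has mean $\|f_w\|_2^2$ over $\zeta\in\mathbb F_p$. The map $(x,s)\mapsto(s,s/xy)$ is at most two-to-one modulo $p$. Therefore the last sum in (2.5) is $O(\|f\|_2^4)$. ∎

### 2.2. General modulus

In Lemmas 2.2 and 2.3 and Propositions 4.1 and 5.3, the integers $d,k\ge1$ are arbitrary, and $\chi$ is primitive modulo $q_1=(dk,k^\infty)$.

Let $\mathbb E$ be the product of the averages above over $p\mid k$, with $p^a\|d$ and $p^b\|k$. Normalize $\det g=d$. Then (2.1) depends on $g$ only through $Q_g$ modulo $k$. Let $\mathcal Q$ be the set of these classes. The group $\mathrm{GL}_2(\mathbb Z/k)$ acts transitively on $\mathcal Q$ by $Q\mapsto\sigma^tQ\sigma/\det\sigma$, so $\mathbb E$ induces the uniform average on $\mathcal Q$. Choosing $\mathbf r_2$ up to a unit, and then $\mathbf r_1$, shows that $|\mathcal Q|\ll k^{2+\varepsilon}$.

**Lemma 2.2.** *Let $Z\ge1$, and let $f$ be supported on the primitive vectors in a symmetric convex set of area $O(Z)$. Then*
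$$\mathbb E\Big|\sum_{\mathbf x}f(\mathbf x)\chi[g\mathbf x]\Big|^4\ll k^\varepsilon\min(k,Z)\sum_{z\in\mathbb P^1(\mathbb Z/k)}\Big|\sum_{\mathbf x\in z}f(\mathbf x)\Big|^4.$$

*Proof.* For $\mathbf x$ in the set and any $k'$, at most $cZ/k'$ of its primitive vectors $\mathbf x'\ne\pm\mathbf x$ satisfy $k'\mid\mathbf x\wedge\mathbf x'$, where $c\ge1$ is a constant. Apply Lemma 2.1 at each $p^b\|k$ in turn. We may take $R=\max(1,cZ/k')$, where $k'$ is the product of the prime powers already treated. The product of the numbers $\min(R,p^b)$ is then at most $\min(k,cZ)$. ∎

**Lemma 2.3.** *For primitive $\mathbf x_1,\mathbf x_2$, the mean $\mathbb E\,\chi[g\mathbf x_1]\overline{\chi[g\mathbf x_2]}$ is the same for all primitive $\chi$ modulo $q_1$.*

*Proof.* Work at one prime, and take $\mathbf x_1=(1,z)^t$ and $\mathbf x_2=(1,0)^t$. The integrand is $\chi(1+p^asz/(1+xz))$. For fixed $x$ with $1+xz$ a unit, its average over $s$ is the average of $\chi$ over $1+p^az\mathbb Z_p^\times$. This depends only on the conductor. ∎

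### 2.3. The real place

**Lemma 2.4.** *Fix a compact set $\mathcal B\subset\mathbb R\times\mathbb R^\times$, and let $c_0>0$ be small in terms of $\mathcal B$. Let $H,R\ge1$, $K=1+|T_0|/H$ and $y=x+s/H$. Let $\mathcal Z\subset[-c_0,c_0]$ be $1/R$-separated, and let the functions $a_z$ have uniformly bounded derivatives of each order $j\ge0$ near $\mathcal B$. Then*
$$\int_{\mathcal B}\Big|\sum_{z\in\mathcal Z}a_z(x,s)\Big(\frac{1+yz}{1+xz}\Big)^{-iT_0}\Big|^4dx\,ds\ll|\mathcal Z|\,R\,(1+R/K)^2\log^22R.$$

*Proof.* Insert a smooth majorant and open the fourth power. The phase is $-T_0\log\mathcal R$, with $\mathcal R$ as in (2.3). Put $|\delta|=|\delta_1|+|\delta_2|$. All derivatives of $H\log\mathcal R$ are $O(|\delta|)$. Its gradient is $(2s\delta_2,\ \delta_1+2\delta_2y)+O(c_0|\delta|)$, which has length $\gg|\delta|$.

Integration by parts bounds each integral by $O((1+K|\delta|)^{-3})$. By (2.4) this is
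$$\ll(1+K|\delta_1|)^{-2}\big(1+K|z_1-z_2||z_1-z_4|\big)^{-1}.$$
The sum over $z_3$ gives $O(1+R/K)$. The sum over $z_2,z_4$ then gives $O(R+R^2K^{-1}\log^22R)$. ∎

## 3. A spacing problem

**Lemma 3.1.** *Let $H,K,Y\ge1$, $D=dH$ and $\kappa=kK$. Let $\mathcal G$ be a set of integer matrices $g$ with determinant $d$ and primitive rows, such that both rows of $\tilde g=D^{-1/2}g\,\mathrm a(Y)$ have length $\asymp1$. Then the number of pairs $g,g'\in\mathcal G$ with*
$$Q_g\equiv Q_{g'}\pmod k,\qquad Q_{\tilde g}-Q_{\tilde g'}\ll1/K$$
*is $\ll(\kappa DY)^\varepsilon(D+YD^2/\kappa^2)$.*

*Proof.* We omit factors $(\kappa DY)^\varepsilon$, and put $B=D/\kappa$. The conditions imply that $\mathbf r_i\wedge\mathbf r_i'$ is divisible by $k$ and is $O(D/K)$. Hence
$$d\,g'=\rho g,\qquad\rho=\begin{pmatrix}a_1&kb_1\\kb_2&a_2\end{pmatrix},\qquad a_1a_2-k^2b_1b_2=d^2.$$
Here the $b_i\ll B$ are integers, while $a_1=\mathbf r_1'\wedge\mathbf r_2$ and $a_2=\mathbf r_1\wedge\mathbf r_2'$ are $O(d+kB)$. Put $\Delta=b_1b_2$.

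There are $O(D)$ choices for either row of a matrix in $\mathcal G$. Each leaves $O(1)$ choices for the other row, which is determined up to multiples of the first. If $\Delta=0$, then $g$ and $g'$ share a row up to sign. So there are $O(D)$ pairs with $\Delta=0$.

Now fix $\rho$ with $\Delta\ne0$. The matrix $\mathsf R=(Q_{g'}-Q_g)/k$ is integral, and direct calculation gives
$$d^2\mathsf R=g^tSg,\qquad S=\begin{pmatrix}a_1b_2&k\Delta\\k\Delta&a_2b_1\end{pmatrix},\qquad\det\mathsf R=\Delta.$$
Also $\mathsf R_{11}\ll B/Y$ and $\mathsf R_{22}\ll BY$. Write $g=g_r\gamma$, where $g_r=\left(\begin{smallmatrix}d&r\\0&1\end{smallmatrix}\right)$, $0\le r<d$ and $\gamma\in\mathrm{SL}_2(\mathbb Z)$.

We first count $r$. The matrix $\mathsf R_r=d^{-2}g_r^tSg_r$ is integral. Let $r_0$ be one solution, with $\mathsf R_{r_0}=\left(\begin{smallmatrix}s&t\\t&u\end{smallmatrix}\right)$, so that $su-t^2=\Delta$. Any other solution $r_0+x$ satisfies
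$$d\mid sx,\qquad d^2\mid x(sx+2dt).$$
Let $p^a\|d$, and suppose that $x=p^{a-j}x'$ with $1\le j\le a$ and $p\nmid x'$. Then $p^j\mid s$, and
$$(s/p^j)x'+2(d/p^a)t\equiv0\pmod{p^j}.$$
If this is soluble, it has at most $p^i=(s/p^j,p^j)$ solutions, and $p^i\mid2t$. Then $p^{2i}$ divides both $4\Delta$ and $d^2$. So there are $\ll(d^2,4\Delta)^{1/2}$ values of $r$.

Next we count $\gamma$ for a given $r$. Its columns are primitive vectors of polynomial size, at which the form $\mathsf R_r$ is $O(B/Y)$ and $O(BY)$ respectively. The relevant part of the region $|\mathbf u^t\mathsf R_r\mathbf u|\le V$ is covered by one ellipse, or by logarithmically many parallelograms, centred at $0$ and of area $O(V|\Delta|^{-1/2})$.

One column of $\tilde g$ has length $\gg1$. If it is the first, there are $\ll1+BY^{-1}|\Delta|^{-1/2}$ choices for that column and then $O(Y)$ for the other. If it is the second, there are $\ll1+BY|\Delta|^{-1/2}$ choices and then $O(1)$. Since $\Delta\ll B^2$, each $\rho$ therefore accounts for
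$$\ll YB\,(d^2,4\Delta)^{1/2}|\Delta|^{-1/2}\tag{3.1}$$
pairs.

If $d^2+k^2\Delta\ne0$, the divisor bound gives $O(1)$ matrices $\rho$ for each $\Delta$. The sum of (3.1) over $\Delta\ll B^2$ is $\ll YB^2$.

If $d^2+k^2\Delta=0$, then $k\mid d$, $d\ll kB$, and one of $a_1,a_2$ vanishes. All four rows are parallel modulo $k$, so the other is a multiple of $k$. There are thus $\ll B$ matrices $\rho$, and by (3.1) each accounts for $\ll YB$ pairs. ∎

## 4. Bounding the fourth moment

### 4.1. Lattice sums

For $(r,d)=1$ let $\Lambda_r=g_r\mathbb Z^2=\{(m,n)^t:m\equiv rn\bmod d\}$. Given $M,N>0$ and $H\ge1$, put
$$D=dH,\qquad Z=\frac{MN}D,\qquad X=\frac MN,\qquad\mathbf y=\Big(H\Big(\frac mM-\frac{\tau n}N\Big),\ \frac nN\Big)^t,$$
where $\tau\asymp1$ is a real parameter. If $(m,n)^t=g\mathbf x$ and $\det g=d$, then
$$\mathbf y=Z^{-1/2}h(\tau,g)\mathbf x,\qquad h(\tau,g)=d^{-1/2}\mathrm a(H)\mathrm n(-\tau)\mathrm a(X)^{-1}g\in\mathrm{SL}_2(\mathbb R).\tag{4.1}$$
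For functions of $(r,\tau)$ define
$$\langle\Theta_1,\Theta_2\rangle=H\sum_{r\bmod d}^*\int\Theta_1\overline{\Theta_2}\,d\tau.$$
A vector lies in at most $(n,d)$ of the lattices $\Lambda_r$, and in none unless $(n,d)\mid m$. Hence
$$\#\{(r,\mathbf v):\mathbf v\in\Lambda_r,\ 0<|m|\le M',\ 0<|n|\le N'\}\ll M'N'.\tag{4.2}$$

Put $K=1+|T_0|/H$ and $\kappa=kK$, and let $P\ge2$ be a parameter. We write $A\preccurlyeq B$ if $A\ll_\varepsilon(\kappa D)^\varepsilon P^{O(1)}B$, where the exponent of $P$ is absolute.

**Proposition 4.1.** *Let $M=N$ and $Z\le P\kappa$. Let $W(\tau,\mathbf y)$ have bounded derivatives of each order $j\ge0$, and be supported where $\tau,m/N,n/N\asymp1$ and $y_1\ll1$. Put*
$$\Theta(r,\tau)=\sum_{\mathbf v\text{ primitive in }\Lambda_r}\chi[\mathbf v](m/n)^{-iT_0}W(\tau,\mathbf y).$$
*Then $\|\Theta\|^2\preccurlyeq Z(D+\kappa\sqrt D)$.*

*Proof.* If $Z\le1$, then $\Theta$ has $O(1)$ terms. Each vector occurs for $\tau$ in an interval of length $O(1/H)$, so (4.2) gives $\|\Theta\|^2\ll ZD$. Assume now that $Z>1$.

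Suppose that $\Theta(r,\tau)\neq0$. The shortest vector of $h(\tau,g_r)\mathbb Z^2$ has length $\asymp Y^{-1/2}$ for some power of two $Y\ge1$. We have $Y\ll Z$, since the lattice has a primitive vector of length $\asymp\sqrt Z$. There are at least $Y$ bases $g$ of $\Lambda_r$ with $\det g=d$ and $h(\tau,g)\mathrm a(Y)\ll1$. For fixed $g$, this condition confines $\tau$ to an interval of length $O(1/H)$, because $h(\tau',g)h(\tau,g)^{-1}=\mathrm n(H(\tau-\tau'))$. Therefore
$$\|\Theta\|^2\ll\sum_YY^{-1}\sum_g|\Theta(r_g,\tau_g)|^2\tag{4.3}$$
for suitable $\tau_g$, where $g\mathbb Z^2=\Lambda_{r_g}$.

Put $\tilde{\mathbf x}=Z^{-1/2}\mathrm a(Y)^{-1}\mathbf x$. Then $|\tilde{\mathbf x}|\asymp1$ on the support of $W$, and
$$\mathbf v/N=\tilde g\tilde{\mathbf x},\qquad\tilde g=\mathrm n(\tau)\operatorname{diag}(H^{-1},1)\,h(\tau,g)\mathrm a(Y)\ll1.$$
So the rows of $\tilde g$ have length $\asymp1$, as Lemma 3.1 requires.

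Split the range of $\tilde{\mathbf x}$ into $O(1)$ narrow sectors and fix one. After a rotation, $\tilde{\mathbf x}$ is a positive multiple of $(1,z)^t$ with $|z|\le c_0$. If the sector contributes for $g$, the rows of $\tilde g$ are $\alpha_1(1,y)$ and $\alpha_2(1,x)$, with $\alpha_i\asymp1$ and $x,y\ll1$. Since $\det\tilde g=1/H$,
$$y=x+s/H,\qquad s=-1/(\alpha_1\alpha_2),\qquad Q_{\tilde g}=-s^{-1}(1,y)^t(1,x).$$
Thus $(x,s)$ lies in a compact set $\mathcal B$ that is independent of $c_0$.

As a function of $\tilde{\mathbf x}$, the weight has a Fourier transform that decays rapidly, uniformly in $g$. So we may replace $\Theta$ in (4.3) by
$$\phi=\sum_{\mathbf x}f(\mathbf x)\chi[g\mathbf x]\Big(\frac{1+yz}{1+xz}\Big)^{-iT_0}.$$
Here $|f|\le1$, and $f$ is independent of $g$ and supported on the $O(Z)$ primitive vectors in the sector with $|\tilde{\mathbf x}|\asymp1$.

Now $|\phi|$ is a function on $\mathcal Q\times\mathcal B$. Divide this space into cells by cutting $\mathcal B$ into squares of side $\asymp1/K$. Sobolev's inequality gives
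$$\sum_{\rm cells}\sup|\phi|^4\ll K^2|\mathcal Q|\sum_{i,j\le1}\mathbb E\int\big|K^{-i-j}\partial_x^i\partial_s^j\phi\big|^4dx\,ds.$$
Apply Lemma 2.2 for fixed $(x,s)$, and then Lemma 2.4 to each class in $\mathbb P^1(\mathbb Z/k)$. Distinct vectors in one class satisfy $|z-z'|\asymp|\mathbf x\wedge\mathbf x'|/Z\ge k/Z$, so we may take $R\asymp1+Z/k$. Hence
$$\sum_{\rm cells}\sup|\phi|^4\preccurlyeq\kappa^2\min(k,Z)(1+Z/k)Z\ll\kappa^2Z^2.$$
Lemma 3.1 counts the pairs $g,g'$ that lie in a common cell. By Cauchy's inequality,
$$\sum_g|\phi|^2\preccurlyeq\kappa Z\,(D+YD^2/\kappa^2)^{1/2}.$$
Inserting this in (4.3) completes the proof. ∎

### 4.2. Reduction of Theorem 1.1 to Proposition 4.1

We may enlarge $H$ so that $H\ge C^\varepsilon$. We may also replace $q$ by the least common multiple of $d$ and the conductor of $\chi$, since Euler factors cost $q^\varepsilon$. Put $k=q/d$, $q_1=(q,k^\infty)$ and $q_0=q/q_1$. Then $q_0\mid d$, the $q_1$-part $\chi_1$ of $\chi$ is primitive, and $C=\kappa D$.

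Apply the approximate functional equation [IK, Thm. 5.3] to the primitive character inducing $\chi\psi$. Take a dyadic partition, factor out the part of $n$ dividing $q^\infty$, and separate variables by Mellin inversion. It then suffices to prove that
$$\int_{T_0-H}^{T_0+H}\sum_{\psi\bmod d}\Big|\sum_n\chi\psi(n)n^{-it}U(n/N)\Big|^4dt\ll C^\varepsilon N^2(D+\kappa\sqrt D)\tag{4.4}$$
for $N\le C^{1/2+\varepsilon}$ and a fixed smooth $U$ supported on $[1,2]$. The Mellin integral itself supplies an integration over $t$, so (4.4) also implies Corollary 1.2.

Fix a smooth $V_0\ge0$ supported on $[-1,1]$ with integral $1$. Plancherel's formula gives Gallagher's inequality
$$\int_{T_0-H}^{T_0+H}\Big|\sum c_\lambda e^{-it\lambda}\Big|^2dt\ll H^2\int\Big|\sum c_\lambda e^{-iT_0\lambda}V_0\big(H(\lambda-\log\tau)\big)\Big|^2\frac{d\tau}\tau.$$
Use this with $\lambda=\log(m/n)$, together with orthogonality in $\psi$. The left side of (4.4) is then $\ll D\|\Theta^\flat\|^2$, where
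$$\Theta^\flat(r,\tau)=\sum_{\substack{\mathbf v\in\Lambda_r\\(mn,q_0)=1}}\chi_1[\mathbf v]\Big(\frac mn\Big)^{-iT_0}U\Big(\frac mN\Big)U\Big(\frac nN\Big)V_0\Big(H\log\frac m{\tau n}\Big).$$
The weight satisfies the hypotheses of Proposition 4.1, since $m/(\tau n)=1+y_1/(H\tau y_2)$.

On $\Lambda_r$, the coprimality condition is detected by $\sum_{e\mid q_0}\mu(e)\mathbf 1_{e\mid\mathbf v}$. The nonzero vectors of $\Lambda_r$ divisible by $e$ are
$$\mathbf v=ce\,\mathbf v',\qquad c\ge1,\quad\mathbf v'\text{ primitive in }\{m\equiv rn\bmod d/e\},\tag{4.5}$$
and only $(c,k)=1$ contributes. The sum over $\mathbf v'$ is a lattice sum with $(D,Z)$ replaced by $(D/e,\,Z/c^2e)$. Each class modulo $d/e$ comes from at most $e$ classes $r$. By Proposition 4.1, the part of $\Theta^\flat$ indexed by $(c,e)$ has squared norm $\ll C^\varepsilon c^{-2}Z(D+\kappa\sqrt D)$. Since $ZD=N^2$, the triangle inequality gives (4.4). ∎

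## 5. Spectral analysis of the lattice sums

### 5.1. Background on automorphic forms

We use probability measures, and $\mathcal S$ denotes an $L^2$ Sobolev norm of some fixed order.

For an even nebentypus, the orthogonal complement of the constants in $L^2(\Gamma_0(\mathfrak q^2)\backslash\mathrm{SL}_2(\mathbb R))$ decomposes into copies of $\pi_\infty$. They are indexed by newforms $\pi$ of level $\mathfrak m\mid\mathfrak q^2$ and by divisors $\delta$ of $\mathfrak q^2/\mathfrak m$. The newforms are Maass, holomorphic or Eisenstein, and $\sum_\pi$ includes the integral over the last kind. Let $t_\pi$ be the spectral parameter. Put $\theta_\pi=|\operatorname{Im}t_\pi|$ for Maass forms, and $\theta_\pi=0$ otherwise.

For $n\ne0$, the $n$th Fourier coefficient of a smooth vector $v$ in the copy $(\pi,\delta)$ is
$$\rho_\pi\,\lambda_\pi^{(\delta)}(|n|)\,|n|^{-1/2}W_v(ny),$$
where $W_v$ lies in the Kirillov model. By [PY, §§6.1, 6.6],
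$$\rho_\pi\ll\big(\mathfrak q(1+|t_\pi|)\big)^\varepsilon,\qquad\lambda^{(\delta)}_\pi(n)\ll\mathfrak q^\varepsilon\sum_{e\mid(n,\delta)}e^{1/2}|\lambda_\pi(n/e)|,\qquad|\lambda_\pi(p^j)|\le1\ \ (p\mid\mathfrak m),\tag{5.1}$$
and $\lambda^{(\delta)}_\pi(nh)=\lambda^{(\delta)}_\pi(n)\lambda_\pi(h)$ when $(h,n\mathfrak q)=1$. By [MV, Prop. 3.2.3],
$$(y\partial_y)^jW_v(y)\ll|y|^{1/2-\theta_\pi-\varepsilon}\mathcal S(v).\tag{5.2}$$

**Lemma 5.1.** *Let $\pi$ run over newforms of level $\mathfrak m_0$ and trivial nebentypus, weighted by $(1+|t_\pi|)^{-10}$. Let $H,L\ge1$ and $|a_h|\le1$, and suppose that $n$ and all $h$ are coprime to $\mathfrak m_0$. Then*
$$\sum_\pi\Big|\sum_{h\le L}\frac{a_h\lambda_\pi(h)}{\sqrt h}\Big|^4\ll(\mathfrak m_0+L^2)^{1+\varepsilon},\qquad\sum_\pi H^{4\theta_\pi}|\lambda_\pi(n)|^4\ll(\mathfrak m_0+nH)^{1+\varepsilon}.$$

*Proof.* The first bound is the spectral large sieve of Deshouillers and Iwaniec [PY, Lem. 7.4], applied to the square of the polynomial.

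The second is the argument behind Iwaniec's density theorem [I2, Ch. 11]. Only Maass forms need attention, since $\lambda_\pi(n)\ll n^\varepsilon$ for the others. We have $|\lambda_\pi(n)|^4\ll n^\varepsilon\sum_{e\mid n}|\lambda_\pi(e^2)|^2$. Apply the Kuznetsov formula with the test function
$$(3+H^{4it}+H^{-4it})(1+t^2)^{-4},$$
which is positive on the spectrum. Moving the contour to $\operatorname{Re}(2it)=\frac12+\varepsilon$ bounds its Bessel transform by $O((H^2x)^{1/2+\varepsilon})$. By Weil's bound, the Kloosterman terms contribute $O((eH)^{1+\varepsilon}\mathfrak m_0^{\varepsilon-1})$. The diagonal contributes $O(1)$, and removing the harmonic weights costs $\mathfrak m_0^{1+\varepsilon}$. ∎

**Lemma 5.2.** *Let $\pi$ have level $\mathfrak m_0$ and trivial nebentypus, and let $\mathfrak c_1\mid\mathfrak m^\infty$. The number of primitive $\eta$ modulo $\mathfrak c_1$ for which $\pi\otimes\eta$ has level $\mathfrak m$ is $\ll\mathfrak m^{1+\varepsilon}\operatorname{lcm}(\mathfrak m_0,\mathfrak c_1^2)^{-1/2}$.*

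*Proof.* Work at a prime with $p^\mu\|\mathfrak m$ and $\mu\ge1$, and let $c(\cdot)$ be the conductor exponent. Write $\pi_p=\sigma\otimes\xi$ with $\sigma$ twist-minimal. Then [PY, Lem. 6.2] gives
$$\mu=\max\big(c(\sigma),\,c(\eta\xi)+c(\eta\xi^{-1})\big),\qquad c(\pi_p)=\max\big(c(\sigma),2c(\xi)\big).$$
Let $i\le j$ be the two numbers $c(\eta\xi^{\pm1})$. Then $c(\eta^2),c(\xi^2)\le j$. Hence $c(\eta),c(\xi)\le\max(j,1)$, up to an additive constant if $p=2$.

Also $i+\max(j,1)\le\mu$ and $i+\frac12c(\sigma)\le\mu$. It follows, with the same proviso, that $i\le\mu-\max(\frac12c(\pi_p),c(\eta))$. Finally, at most $2p^I$ characters of $\mathbb Z_p^\times$ have $i\le I$. ∎

### 5.2. The mean value

In this subsection $T_0=0$, so that $\kappa=k$.

**Proposition 5.3.** *Let $\ell\le P$ be coprime to $k$, and assume the following for $i=1,2$.*

- *We have $M_i/N_i=X\in[1,kP]$ and $Z_i=M_iN_i/D\le kP$.*
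- *The function $\vartheta_i(\mathbf v)\in\{0,1\}$ depends only on $(m,\ell)$ and $(n,\ell)$.*
- *The weight $W_i(\tau,\mathbf y)$ is supported where $\tau\asymp1$, $|y_1|\le P$, and $|m|/M_i,\ |n|/N_i\in[P^{-1},P]$. Its derivatives of order $j\ge0$ are $O_j(P^{j+1})$.*

*Put $\Theta_i=\sum_{\mathbf v}\chi[\mathbf v]\vartheta_i(\mathbf v)W_i(\tau,\mathbf y)$, summed over the primitive vectors of $\Lambda_r$. Then there is a number $\mathcal M\preccurlyeq D\sqrt{Z_1Z_2}$, the same for all primitive $\chi$ modulo $q_1$, such that*
$$\langle\Theta_1,\Theta_2\rangle-\mathcal M\preccurlyeq\sqrt{Z_1Z_2}\,\big(kD^{1/2}+k^{1/2}D^{3/4}\big).$$

*Proof.* We may assume that $P\ge(kD)^\varepsilon$. If both $Z_i<(2P)^{-2}$, then (4.1) forces $\mathbf v_1=\pm\mathbf v_2$. The inner product is then independent of $\chi$, and is bounded by (4.2). We exclude this case.

By Fourier inversion in $\tau$, we may suppose that the $W_i$ depend only on $\mathbf y$, and that the $\tau$-integral carries a weight $\omega(\tau)$ with $\omega^{(j)}\ll P^{2j}$.

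*Step 1: an automorphic function.* Put $\mathfrak q=k\ell$, and let $r$ run over $(\mathbb Z/d\mathfrak q)^\times$. For $\mathsf g\in\mathrm{SL}_2(\mathbb R)$ define
$$F_r(\mathsf g)=\phi_1\overline{\phi_2},\qquad\phi_i=\sum_{\mathbf x\text{ primitive}}\chi[g_r\mathbf x]\,\vartheta_i(g_r\mathbf x)\,W_i(Z_i^{-1/2}\mathsf g^{-1}\mathbf x).$$
By (2.1), $F_r$ depends only on $r$ modulo $\mathfrak q$. Moreover $F_r(\gamma\mathsf g)=F_{ru^2}(\mathsf g)$ for $\gamma\in\mathrm{SL}_2(\mathbb Z)$ with $\gamma\equiv\operatorname{diag}(\overline u,u)\pmod{\mathfrak q}$. It is smooth and compactly supported modulo $\Gamma(\mathfrak q)$.

Passing from $Q_{g_1}$ to $Q_{g_r}$ is the action of $\operatorname{diag}(1,r)$. So as $r$ varies and $\gamma$ runs over $\mathrm{SL}_2(\mathbb Z/\mathfrak q)$, the class of $Q_{g_r\gamma}$ is uniformly distributed in $\mathcal Q$, independently of $g_r\gamma$ modulo $\ell$. This has two consequences.

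First, by Lemma 2.3, the mean of $\int F_r$ over $r$ is independent of $\chi$. We define $\mathcal M$ to be this mean multiplied by $H\varphi(d)\int\omega$.

Second, by Lemma 2.2, the mean of $|\phi_i(\gamma\mathsf g)|^4$ over $r$ and $\gamma$ is $\preccurlyeq(1+Z_i)^2$ for each $\mathsf g$. It vanishes unless $\mathsf g^{-1}\mathbb Z^2$ has a nonzero vector of length $O(P\sqrt{Z_i})$, and such lattices have measure $\preccurlyeq Z_i$. Derivatives of $F_r$ have the same shape as $F_r$. Hence
$$\operatorname{mean}_r\,\mathcal S(F_r)^2\preccurlyeq(1+Z_1)(1+Z_2)\min(1,Z_1,Z_2)\preccurlyeq Z_1Z_2.\tag{5.3}$$
This also gives the stated bound for $\mathcal M$.

*Step 2: Fourier expansion.* Write $F_r(\mathrm a(\mathfrak q)\mathsf g)=\sum_{\eta\bmod\mathfrak q}\eta(r)f^\eta(\mathsf g)$. Then $f^\eta$ has level $\mathfrak q^2$ and nebentypus $\eta^2$, and $\sum_\eta\mathcal S(f^\eta)^2\preccurlyeq Z_1Z_2$ by (5.3).

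We have $h(\tau,g_r)^{-1}=\mathrm n((\tau X-r)/d)\,\mathrm a(X/D)$. Therefore
$$\frac{\langle\Theta_1,\Theta_2\rangle}{H\varphi(d)}=\sum_\eta\sum_{n\in\mathbb Z}\mathfrak g(\eta,n)\,\widehat\omega\Big(\frac{-nX}{d\mathfrak q}\Big)f_n^\eta(y),\qquad y=\frac X{D\mathfrak q}.\tag{5.4}$$
Here $f^\eta_n$ is the $n$th Fourier coefficient, and $\mathfrak g(\eta,n)$ is the mean of $\eta(r)e(-nr/d\mathfrak q)$ over $r$.

At $n=0$ only the trivial character contributes. The constant component of $f^1$ gives $\mathcal M$. There is no other residual spectrum, and the scattering matrix in each weight is unitary. So the rest of $f_0^1(y)$ is
$$\ll(\mathfrak q^{2+\varepsilon}y)^{1/2}\mathcal S(f^1)\preccurlyeq kD^{-1/2}\sqrt{Z_1Z_2}.$$

The other terms are negligible unless $|n|\le P^3d\mathfrak q/X$, and then $|n|y\le P^3/H$. Expand $f^\eta$ spectrally. On dyadic ranges of $n$, separate $n$ from $\widehat\omega$ and $W_v$ by Mellin inversion, using (5.2). By Cauchy's inequality, these terms of (5.4) are $\preccurlyeq(Z_1Z_2\mathcal V/H)^{1/2}$, where
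$$\mathcal V=\sup_{\nu\in\mathbb R}\sum_\eta\sum_{\pi',\delta}\frac{H^{2\theta_{\pi'}}}{(1+|t_{\pi'}|)^{10}}\Big|\sum_{1\le n\le P^3d\mathfrak q}\mathfrak g(\eta,n)\frac{\lambda_{\pi'}^{(\delta)}(n)}{n^{1/2+i\nu}}\Big|^2$$
and $\pi'$ has nebentypus $\eta^2$. It remains to prove that
$$\mathcal V\preccurlyeq\big(\mathfrak q^2+\mathfrak q\sqrt D\big)/d.\tag{5.5}$$

*Step 3: the spectral sum.* Write $n=n_1h$ with $n_1\mid(d\mathfrak q)^\infty$ and $(h,d\mathfrak q)=1$. Then $\mathfrak g(\eta,n)=\overline\eta(h)\mathfrak g(\eta,n_1)$. At a cost $\preccurlyeq1$ we fix the following data:

- the integer $n_1$;
- the level $\mathfrak m$ of $\pi'$, the index $\delta$, and the divisor $e\mid(n_1,\mathfrak q^2/\mathfrak m)$ in (5.1);
- the conductor $\mathfrak c=\mathfrak c_0\mathfrak c_1$ of $\eta=\eta_0\eta_1$, where $(\mathfrak c_0,\mathfrak m)=1$ and $\mathfrak c_1\mid\mathfrak m^\infty$;
- the character $\eta_0$, which is real because $\eta^2$ is unramified outside $\mathfrak m$;
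- the level $\mathfrak m_0$ of $\pi=\pi'\otimes\overline{\eta_1}$.

The newform $\pi$ has trivial nebentypus, and $\mathfrak m_0\mid(\mathfrak q^2,\mathfrak m^\infty)$ by [PY, Lem. 6.2]. Let $n_2$ be the part of $n_1/e$ coprime to $\mathfrak m$. Then $|\lambda_{\pi'}(n_1/e)|\le|\lambda_\pi(n_2)|$ and $\overline\eta(h)\lambda_{\pi'}(h)=\eta_0(h)\lambda_\pi(h)$.

Put $L=d\mathfrak q/n_1$ and $\beta=n_1/(n_1,d\mathfrak q/\mathfrak c)$. Then $h\le P^3L$ and $L\beta\ge\mathfrak c$. The bound for imprimitive Gauss sums [PY, Lem. 7.1] gives $\mathfrak g(\eta,n_1)\preccurlyeq\sqrt{\mathfrak c}/(L\beta)$. Lemma 5.2, Cauchy's inequality and Lemma 5.1 now show that
$$\mathcal V\preccurlyeq\frac{\mathfrak c\,e}{d\mathfrak qL\beta^2}\cdot\frac{\mathfrak m}{\operatorname{lcm}(\mathfrak m_0,\mathfrak c_1^2)^{1/2}}\,\big(\sqrt{\mathfrak m_0}+L\big)\big(\sqrt{\mathfrak m_0}+\sqrt{n_2H}\big).$$
Since
$$\frac{\mathfrak c}{L\beta}\big(\sqrt{\mathfrak m_0}+L\big)\le\sqrt{\mathfrak m_0}+\mathfrak c\le2\mathfrak c_0\operatorname{lcm}(\mathfrak m_0,\mathfrak c_1^2)^{1/2},$$
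we obtain
$$\mathcal V\preccurlyeq\frac{\mathfrak c_0e\mathfrak m}{d\mathfrak q\beta}\big(\sqrt{\mathfrak m_0}+\sqrt{n_2H}\big).$$
Thus (5.5) follows from the inequalities
$$\mathfrak c_0e\mathfrak m\sqrt{\mathfrak m_0}\le\mathfrak q^3,\qquad\mathfrak c_0e\mathfrak m\sqrt{n_2}\le\mathfrak q^2\sqrt{\beta d},$$
which we check on $p$-parts. If $p\mid\mathfrak m$, then $\mathfrak c_0=n_2=1$, $e\mathfrak m\le\mathfrak q^2$ and $\mathfrak m_0\le\mathfrak q^2$. If $p\nmid\mathfrak m$, then $\mathfrak m_0=1$, $\mathfrak c_0\le\mathfrak q$, $e\le\mathfrak q^2$ and $en_2=n_1\le\beta d\mathfrak q/\mathfrak c_0$. Both inequalities hold in each case. ∎

## 6. Reduction of Theorem 1.3 to Proposition 5.3

### 6.1. Preliminary steps

Let $k,q_0,q_1,\chi_1$ be as in Section 4.2. We may assume that $k>1$. For the sharp cutoff, let $\Omega$ now denote $\min(d^3T/q^2,T)$. Put $C=qT$ and $P=\Omega^\alpha$, where $\alpha>0$ is a small absolute constant. If $P<C^\varepsilon$, then Theorem 1.1 suffices, so assume otherwise. Call an error *acceptable* if it is $O(C^\varepsilon dTP^{-1/2})$.

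The sets $\mathcal F$ partition the primitive characters modulo $q$, and all have size $\varphi^*(q_0)\varphi(d/q_0)\gg dq^{-\varepsilon}$. So it is enough to show that $\sum_{\mathcal F}\int w|L|^4$ is independent of $\chi$, up to an acceptable error.

We have
$$\mathbf 1_{\mathcal F}=\sum_{\ell\mid q_0}\mu(\ell)\mathbf 1_{\mathcal F_\ell},\qquad\mathcal F_\ell=\{\chi_1\psi:\psi\bmod d/\ell\},\tag{6.1}$$
where all characters are regarded modulo $q$. None is principal. For $T'\ge1$, Theorem 1.1 gives
$$\sum_{\chi'\in\mathcal F_\ell}\int_{-T'}^{T'}|L(\tfrac12+it,\chi')|^4dt\ll(qT')^\varepsilon\big(dT'/\ell+k\sqrt{dT'}\big).\tag{6.2}$$
Note that $k\sqrt{dT}\le dT\,\Omega^{-1/2}$.

For primitive $\chi'$ of parity $\mathfrak a$, the approximate functional equation and a dyadic partition give $|L(\frac12+it,\chi')|^2=2\sum_{M,N}S_{M,N}$, where
$$S_{M,N}=\sum_{m,n}\frac{\chi'[\mathbf v]}{\sqrt{mn}}\Big(\frac mn\Big)^{-it}U\Big(\frac mM\Big)U\Big(\frac nN\Big)V_{\mathfrak a}\Big(\frac{mn}q,t\Big).$$
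The standard weight $V_{\mathfrak a}$ is holomorphic in $|\operatorname{Im}t|\le\frac14$, and satisfies
$$(x\partial_x)^i\partial_t^jV_{\mathfrak a}(x,t)\ll(1+|t|)^{-j}\Big(1+\frac x{1+|t|}\Big)^{-A}.$$
By Stirling's formula, $V_1-V_0$ satisfies the same bounds with an extra factor $(1+|t|)^{-1}$. The ranges $|t|>PT$ and $MN>P^2C$ are negligible. For every nonprincipal $\chi'$, Mellin inversion gives
$$|S_{M,N}|^2\ll\int|L(\tfrac12+it+iv,\chi')|^4(1+|v|)^{-10}\,dv.\tag{6.3}$$

We call $T\le P^4$ the *short case* and $T>P^4$ the *long case*. The sharp cutoff occurs only in the long case. In that case we replace $w$ by a smooth function supported on $T/P\le|t|\le PT$, with $w\ll e^{-t^2/T^2}$ and $w^{(j)}\ll(P/T)^j$. We also replace $\mathfrak a$ by $0$. Both changes are acceptable, by Theorem 1.1 and (6.3).

It remains to treat
$$\mathcal I=\sum_{\mathcal F}\int w\,S_{M_1,N_1}\overline{S_{M_2,N_2}}\,dt.$$
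Put $X_i=M_i/N_i$. By conjugation we may assume that $X=X_1\ge1$.

### 6.2. Unbalanced ranges

Suppose that $X_1/X_2\notin[P^{-2},P^2]$. In the long case, integration by parts shows that $\mathcal I$ is negligible. In the short case, move the $t$-integral to $\operatorname{Im}t=\pm\frac14$. This gains a factor $P^{-1/2}$ and leaves sums that satisfy (6.3), so $\mathcal I$ is acceptable. From now on $P^{-2}\le X_1/X_2\le P^2$.

Suppose next that $X\ge kP^{10}$. Write $L(s,\chi')=\Xi(s)L(1-s,\overline{\chi'})$, and apply this to the sums over $m_1$ and $m_2$. With $s=\frac12+it$, a weight $\mathsf U(m)$ is replaced by
$$\frac1{2\pi i}\int_{(0)}\widetilde{\mathsf U}(u)\frac{\Xi(s+u)}{\Xi(s)}m^u\,du,$$
which depends on $\chi'$ only through $\mathfrak a$. Thus
$$S_{M_i,N_i}=\Xi(s)\sum_lb_{i,\mathfrak a}(l,t)\,\overline{\chi'}(l)\,l^{s-1},\qquad\partial_t^jb_{i,\mathfrak a}\ll l^\varepsilon(1+|t|)^{-j},$$
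and terms are negligible unless $l\ll P^2C/X_i\le dTP^{-6}$. The unimodular factor $\Xi(s)$ cancels in $\mathcal I$. The new sums also satisfy (6.3), and in the long case we may again take $\mathfrak a=0$.

Now apply (6.1). The terms with $\ell>P$ are acceptable by (6.2). For $\ell\le P$, orthogonality gives $l_1\equiv\pm l_2\pmod{d/\ell}$, where the minus sign arises only in the short case. In the short case $l_1+l_2<d/\ell$, so the sign is plus and $l_1=l_2$. In the long case the terms with $l_1\ne l_2$ have $|\log(l_1/l_2)|\gg P^5/T$ and are negligible. The diagonal terms are independent of $\chi$.

### 6.3. The remaining range

Let $1\le X<kP^{10}$. Apply (6.1), and discard $\ell>P$ as before. Write $V_{\mathfrak a}\overline{V_{\mathfrak a}}$ as a combination of $1$ and $\chi'(-1)$. Absorb the latter by changing the sign of $m_2$. Orthogonality then places $\mathbf v_1$ and $\mathbf v_2$ in a common lattice $\Lambda_r$ of index $d'=d/\ell$.

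Take $H=1$ in the short case and $H=T/P^2$ in the long case, and put $D=d'H$. With $\lambda_i=\log(|m_i|/X\tau n_i)$, insert
$$1=H\int V_0(H\lambda_1)\,\frac{d\tau}\tau.$$
In the long case the $t$-integral is negligible unless $|\lambda_1-\lambda_2|\le1/H$. There we may also insert a smooth cutoff to $|H\lambda_2|\le3$.

Now fix $t$. The oscillating factor is $e^{-it\lambda_1}e^{it\lambda_2}$. In the coordinates attached to $(M_1,N_1)$ and $(XN_2,N_2)$ we have $e^{\lambda_i}=|1+y_1/(H\tau y_2)|$. Since $t/H\preccurlyeq1$, the resulting weights satisfy the hypotheses of Proposition 5.3, with $P$ replaced by $P^{O(1)}$. We arrive at
$$\frac{\varphi(d')}{D\sqrt{Z_1Z_2}}\int w(t)\,\langle\Theta_1^\flat,\Theta_2^\flat\rangle\,dt,\tag{6.4}$$
where $\Theta_i^\flat$ is the sum of $\chi_1[\mathbf v]W_i$ over all $\mathbf v\in\Lambda_r$ with $(mn,q_0)=1$. Note that $k^2/D\preccurlyeq\Omega^{-1}$.

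On $\Lambda_r$ we have
$$\mathbf 1_{(mn,q_0)=1}=\mathbf 1_{(mn,\ell)=1}\sum_{\substack{e\mid q_0\\(e,\ell)=1}}\mu(e)\mathbf 1_{e\mid\mathbf v}.$$
Let $\Theta_{i,e}$ be the corresponding part of $\Theta_i^\flat$. Decompose it by (4.5), and use Proposition 5.3 as an upper bound. This gives
$$\|\Theta_{i,e}\|^2\preccurlyeq DZ_i\,\big(e^{-1}+\Omega^{-1/4}\big).$$
Hence the terms of (6.4) with $\max(e_1,e_2)>P^B$ are acceptable, provided that $B$ is a large absolute constant and $\alpha$ is small.

If $e_1,e_2\le P^B$, write $\mathbf v_i=c_i\mathbf v_i'$ with $\mathbf v_i'$ primitive in $\Lambda_r$. Regard the conditions involving $\ell$ and $e_i$ as a function $\vartheta_i(\mathbf v_i')$ to the modulus $\ell e_1e_2$, which is coprime to $k$. Apply Proposition 5.3 with $Z_i/c_i^2$ in place of $Z_i$, and sum over $c_1,c_2$. We find that $\langle\Theta_{1,e_1},\Theta_{2,e_2}\rangle$ is independent of $\chi$, up to an error
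$$O\big(C^\varepsilon P^{O(B)}D\sqrt{Z_1Z_2}\;\Omega^{-1/4}\big).$$
For small $\alpha$ this makes an acceptable contribution to (6.4). Theorem 1.3 follows with $\delta=\alpha/2$. ∎

## References

[BM] V. Blomer and D. Milićević, *The second moment of twisted modular $L$-functions*, Geom. Funct. Anal. 25 (2015).

[BI] E. Bombieri and H. Iwaniec, *On the order of $\zeta(\frac12+it)$*, Ann. Scuola Norm. Sup. Pisa 13 (1986).

[CS] L. Carleson and P. Sjölin, *Oscillatory integrals and a multiplier problem for the disc*, Studia Math. 44 (1972).

[F] C. Fefferman, *A note on spherical summation multipliers*, Israel J. Math. 15 (1973).

[GY] B. Garcia and M. P. Young, *Asymptotic second moment of Dirichlet $L$-functions along a thin coset*, arXiv:2312.08482.

[GM] L. Grimmelt and J. Merikoski, *Twisted correlations of the divisor function via discrete averages of $\mathrm{SL}_2(\mathbb R)$ Poincaré series*, arXiv:2404.08502.

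[HW] J. Hickman and J. Wright, *The Fourier restriction and Kakeya problems over rings of integers modulo $N$*, arXiv:1801.03176.

[I1] H. Iwaniec, *Fourier coefficients of cusp forms and the Riemann zeta-function*, Sém. Théor. Nombres Bordeaux (1979–80), Exp. 18.

[I2] H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., AMS, 2002.

[IK] H. Iwaniec and E. Kowalski, *Analytic Number Theory*, AMS, 2004.

[J] M. Jutila, *The fourth power moment of the Riemann zeta-function over a short interval*, Colloq. Math. Soc. János Bolyai 51 (1990).

[K] I. Kaneko, *Motohashi's formula for the fourth moment of individual Dirichlet $L$-functions and applications*, arXiv:2110.08974.

[MV] P. Michel and A. Venkatesh, *The subconvexity problem for $\mathrm{GL}_2$*, Publ. Math. IHÉS 111 (2010).

[PY] I. Petrow and M. P. Young, *The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound*, Duke Math. J. 172 (2023).

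[T] B. Topacogullari, *The fourth moment of individual Dirichlet $L$-functions on the critical line*, arXiv:1909.11517.

[W] X. Wu, *The fourth moment of Dirichlet $L$-functions along the critical line*, arXiv:2004.00504.

[Y] M. P. Young, *Remarks on the distribution of Dirichlet $L$-functions along cosets*, arXiv:2605.07869.

[Z] A. Zygmund, *On Fourier coefficients and transforms of functions of two variables*, Studia Math. 50 (1974).
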